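\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Vect}{\mathrm{Vect}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\title{The miniversal deformation\\ of the module of symbols on a manifold}
\author{Claude}
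\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a connected manifold of dimension at least two. We classify all formal
deformations of the action of $\Vect(M)$ on symmetric contravariant tensor fields
and, more generally, on symbols of any weight $\delta\neq1$. No differentiability
or continuity of the deformation is assumed. The miniversal deformation is given by
a closed formula, and its base is defined by three series of quadratic relations.
For $M=\bbR^n$ this corrects the integrability criterion of Agrebaoui, Ammar and
Ovsienko.
\end{abstract}

\section{Introduction}

Vector fields act on the differential operators between tensor densities and
preserve their order. The associated graded module is the module of symbols $\cS$.
The modules of differential operators, compared with one another in \cite{DO,LMT},
are thus deformations of $\cS$ in the sense of Nijenhuis and Richardson \cite{NR},
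and one would like to know all the others.

The infinitesimal deformations given by differential operators were found, on any
manifold of dimension $n\geq2$, by Lecomte and Ovsienko \cite{LO}. Bouarroudj
\cite{Bou} treated weighted symbols. The integrability problem was taken up by
Agrebaoui, Ammar and Ovsienko \cite{AAO} for differentiable deformations on
$\bbR^n$, $n\geq2$. They state that one series of quadratic relations and two series
of cubic relations are necessary and sufficient. The later work known to us concerns
other modules: differential forms on $\bbR^n$ \cite{ABBO}, symbols on the line
\cite{BBDO,BB}, and symbols on superlines (see \cite{BA} and its references).

We solve the problem on every connected manifold of dimension $n\geq2$, for every
weight $\delta\neq1$, and for deformations by arbitrary linear maps. The answer
consists of three series of quadratic relations. We write down the miniversal
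deformation and determine all equivalences between its specializations. It follows
that every deformation is equivalent to a differentiable one. We also classify the
filtered modules whose graded module is $\cS$.

On $\bbR^n$ our relations are strictly stronger than those of
\cite[Theorem 4.1]{AAO}, which turn out not to be sufficient; see
Section~\ref{compare}. Our construction nevertheless rests on an idea of that paper:
write the modules of differential operators in Weyl symbols, and give each degree
its own parameters. We add a modification of these modules in degree zero
(Section~\ref{secDO}), a proof that locality is automatic (Section~\ref{secLoc}),
and a calculation of the obstructions that is valid down to dimension two
(Section~\ref{secFlat}).

\section{The general setting}

The ground field $\bbK$ is $\bbR$ or $\bbC$. Functions and tensor fields are smooth
and $\bbK$-valued. Throughout, $M$ is a connected, second countable manifold without
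boundary, $n=\dim M\geq2$, and $\fg=\Vect(M)$. The symbols $\Hom$ and $\End$ denote
spaces of \emph{all} linear maps.

\subsection{Deformations over a local algebra}

A \emph{base} is a quotient $R=\bbK\oplus\fm$ of an algebra
$\bbK[[z_1,\dots,z_p]]$, with maximal ideal $\fm$. Tensor products with a base are
$\fm$-adically completed. A \emph{deformation} of a $\fg$-module $(V,L)$ over $R$ is
a Lie algebra homomorphism $\rho:\fg\to\End(V)\otimes R$ congruent to $L$ modulo
$\fm$. An \emph{equivalence} is a conjugation by an element of
$1+\End(V)\otimes\fm$. A family of deformations is \emph{miniversal} (cf.\ \cite{FF})
if every deformation is equivalent to a specialization of it, with parameters that
are uniquely determined modulo $\fm^2$.

\subsection{Cochains and curvature}

For cochains with values in $\End(V)$ we write
\begin{gather*}
\partial b(X)=[L_X,b],\qquad
\partial\psi(X,Y)=[L_X,\psi(Y)]-[L_Y,\psi(X)]-\psi([X,Y]),\\
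(\varphi\smile\psi)(X,Y)=\varphi(X)\psi(Y)-\varphi(Y)\psi(X).
\end{gather*}
A linear map $\rho$ is a homomorphism when its curvature
$F(\rho)(X,Y)=[\rho(X),\rho(Y)]-\rho([X,Y])$ is zero. Suppose that $\rho\equiv L$
modulo $\fm$ and that $\psi$ and $b$ vanish modulo $\fm^j$, $j\geq1$. Then
\begin{equation}\label{step}
F(\rho+\psi)\equiv F(\rho)+\partial\psi,\qquad
(1+b)\,\rho\,(1+b)^{-1}\equiv\rho-\partial b\pmod{\fm^{j+1}}.
\end{equation}

A multilinear map between spaces of sections of vector bundles is \emph{local} if it
vanishes on every open set on which one of its arguments vanishes. By the
multilinear Peetre theorem \cite[\S19]{KMS}, such a map is, near each point, a
multidifferential operator of finite order with smooth coefficients. We therefore
use ``local'' and ``differentiable'' as synonyms.

\section{Statement of the results}

\subsection{Weighted symbols}

Fix a positive density on $M$. It defines the divergence $\dv X$ of a vector field
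and the transpose $D^*$ of a differential operator. Let $\cS_k$ be the space of
functions on $T^*M$ that are homogeneous polynomials of degree $k$ in the fibre
variable $\xi$. The module of symbols of weight $\delta\in\bbK$ is
$\cS=\bigoplus_{k\geq0}\cS_k$ with the action
\[
L_XP=\frac{\partial X}{\partial\xi_i}\frac{\partial P}{\partial x^i}
-\frac{\partial X}{\partial x^i}\frac{\partial P}{\partial\xi_i}
+\delta\,(\dv X)\,P,\qquad X=X^i\xi_i.
\]
The module studied in \cite{AAO} has weight $0$. \emph{Unless stated otherwise, we
assume $\delta\neq1$.}

Let $\cD$ be the algebra of differential operators on functions. Choose a connection
$\nabla$ and put, for $P\in\cS_k$,
\[
Q_0(P)f=\langle P,\nabla^kf\rangle,\qquad
Q(P)=\tfrac12\bigl(Q_0(P)+(-1)^kQ_0(P)^*\bigr).
\]
Then $Q:\cS\to\cD$ is bijective, $Q(P)$ has principal symbol $P$, and
$Q(P)^*=(-1)^kQ(P)$. In particular $Q(f)=f$ and $Q(X)=X+\frac12\dv X$. Define
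bidifferential operators $\star_j:\cS_k\times\cS_{k'}\to\cS_{k+k'-j}$ by
$Q(P)Q(P')=\sum_jQ(P\star_jP')$. Transposition gives
\begin{equation}\label{parity}
P'\star_jP=(-1)^jP\star_jP'.
\end{equation}
For $0\leq\ell\leq k$ and $m=k-\ell$, define
$\Lambda^{k,\ell}_\delta:\fg\to\Hom(\cS_k,\cS_\ell)$ by
\[
\Lambda^{k,\ell}_\delta(X)P=
\begin{cases}
L_XP, & m=0,\\
2\,X\star_{m+1}P+\delta\,(\dv X)\star_mP, & m>0\text{ even},\ \ell\geq1,\\
2\,(\dv X)\star_mP, & m\text{ odd},\ \ell\geq1,\\
[Q(P),\dv X](1), & m>0\text{ even},\ \ell=0,\\
0, & m\text{ odd},\ \ell=0.
\end{cases}
\]

\subsection{The infinitesimal deformations}

Fix a complement of the exact forms in the space of closed $1$-forms. Let
$\cH\cong\bbK\oplus H^1_{\rm dR}(M)$ be the space of scalar cocycles
\[
\theta(X)=t_0\dv X+\omega(X),
\]
where $t_0\in\bbK$ and $\omega$ lies in this complement. For $k\geq2$ put
$\gamma_1^k=\Lambda_\delta^{k,k-1}$ and $\gamma_2^k=\Lambda_\delta^{k,k-2}$. A
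\emph{system of parameters} $t$ consists of elements $\theta^k\in\cH$ for $k\geq0$
and $t_1^k,t_2^k\in\bbK$ for $k\geq2$. We also use systems with values in $\fm$, for
which $\theta^k\in\cH\otimes\fm$ and $t_i^k\in\fm$. Infinitely many parameters may be
non-zero. Put
\[
\varphi_1(t)=\sum_{k\geq0}\theta^k\,\Id_{\cS_k}
+\sum_{k\geq2}\bigl(t_1^k\gamma_1^k+t_2^k\gamma_2^k\bigr).
\]

\begin{thm}\label{H1}
Every $\fg$-invariant endomorphism of $\cS$ acts on each $\cS_k$ by a scalar. The map
$t\mapsto[\varphi_1(t)]$ is an isomorphism from the space of systems of parameters
onto $H^1(\fg;\End(\cS))$.
\end{thm}

For coefficients in differential operators, this cohomology is the subject of
\cite{LO,Bou}. The new assertion is that arbitrary linear maps give no further
classes.

\subsection{Integrability and the miniversal deformation}

For $\theta=t_0\dv+\,\omega$ put
\[
\Lambda^{k,\ell}[\theta](X)=e^{-\phi}\circ\Lambda^{k,\ell}_{\delta+t_0}(X)\circ e^{\phi},
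\qquad\text{where locally }d\phi=\omega.
\]
This operator is independent of the choice of $\phi$ and is polynomial in $\theta$.
Define monomials $T^{k,\ell}$ by $T^{k,k}=1$ and, with the convention $t_1^1=0$,
\[
T^{k,\ell}=t_2^k\,t_2^{k-2}\cdots t_2^{\ell+2}\quad(k-\ell\text{ even}),\qquad
T^{k,\ell}=t_1^k\,T^{k-1,\ell}\quad(k-\ell\text{ odd}).
\]
Our family is
\begin{equation}\label{rho}
\rho_t(X)\big|_{\cS_k}=\sum_{\ell=0}^kT^{k,\ell}\,\Lambda^{k,\ell}[\theta^k](X).
\end{equation}
It is polynomial in $t$ on each $\cS_k$, and $\rho_t=L+\varphi_1(t)+O(t^2)$. Consider
the relations
\begin{align}
(\theta^k-\theta^{k-1})\,t_1^k&=0,\qquad k\geq2,\label{R1}\\
(\theta^k-\theta^{k-2})\,t_2^k&=0,\qquad k\geq2,\label{R2}\\
t_1^k\,t_2^{k-1}-t_1^{k-2}\,t_2^k&=0,\qquad k\geq4.\label{R3}
\end{align}
The following is our main result.

\begin{thm}\label{main}
Let $R$ be a base, and let the parameters take values in $\fm$.
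\begin{itemize}
\item[(i)] The map $\rho_t$ is a deformation if and only if $t$ satisfies
\eqref{R1}--\eqref{R3}.
\item[(ii)] Every deformation of $\cS$ over $R$ is equivalent to such a $\rho_t$. If
the deformation is differentiable, the equivalence can be chosen differentiable.
\item[(iii)] The equivalences from a deformation $\rho_t$ to a deformation
$\rho_{t'}$ are exactly the maps that act on each $\cS_k$ by an element
$g_k\in1+\fm$, with
\begin{equation}\label{torus}
\theta'^{\,k}=\theta^k,\qquad t_i'^{\,k}=g_{k-i}\,g_k^{-1}\,t_i^k\quad(i=1,2).
\end{equation}
\end{itemize}
In particular, the family \eqref{rho} subject to \eqref{R1}--\eqref{R3} is
miniversal.
\end{thm}

\begin{cor}\label{integ}
For a system $t$ with values in $\bbK$, the following are equivalent:
\begin{itemize}
\item[(a)] $L+z\varphi_1(t)$ extends to a deformation over $\bbK[z]/(z^3)$;
\item[(b)] it extends to a family of actions that is polynomial in $z$ on each
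$\cS_k$;
\item[(c)] $t$ satisfies \eqref{R1}--\eqref{R3}.
\end{itemize}
\end{cor}

There is also a version without formal parameters.

\begin{thm}\label{filtered}
Let $E$ be a $\fg$-module that is the union of submodules
$0=E_{-1}\subset E_0\subset E_1\subset\cdots$ with $E_k/E_{k-1}\cong\cS_k$. Then $E$
is isomorphic, as a filtered module, to $(\cS,\rho_t)$, where all $\theta^k$ vanish
and the numbers $t_i^k\in\bbK$ satisfy \eqref{R3}. All such numbers occur, and they
are unique up to \eqref{torus} with $g_k\in\bbK^\times$.
\end{thm}

\noindent{\bf Remark}.
The answer is different when $\delta=1$ or $n=1$, and we do not treat these cases.
For $\delta=1$ the divergence $\cS_1\to\cS_0$ is invariant, so Theorem~\ref{H1}
already fails. For $n=1$ there are further cohomology classes; see \cite{BBDO}.

\subsection{Comparison with the earlier criterion}\label{compare}

Let $M=\bbR^n$ and $\delta=0$, so that $\theta^k=t_0^k\dv$. Formulas \eqref{cob} and
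\eqref{gam} below show that the cocycles $c_i^k$ of \cite{AAO} satisfy
$[c_1^k]=[\gamma_1^k]$, $[c_2^2]=12[\gamma_2^2]$, and $[c_2^k]=-24[\gamma_2^k]$ for
$k\geq3$. These factors do not affect the relations. Theorem 4.1 of \cite{AAO} asserts
that integrability is equivalent to \eqref{R3} together with
\[
(t_0^k-t_0^{k-1})\,t_1^k\,t_2^{k-1}=0\quad(k\geq3),\qquad
(t_0^k-t_0^{k-2})\,t_2^k\,t_2^{k-2}=0\quad(k\geq4).
\]
These cubic relations follow from \eqref{R1} and \eqref{R2}, but they are weaker. The
system with $t_0^2=t_1^2=1$ and all other parameters zero satisfies the relations of
\cite{AAO} and is obstructed at order two. It also contradicts Proposition 4.2 of
that paper. The reason is that the cocycles $c_0^{k-1}\smile c_1^k$ and
$c_1^k\smile c_0^k$ are opposite but non-trivial, and they enter the obstruction with
different coefficients.

Relations \eqref{R1} and \eqref{R2} do occur, for $k\geq3$ and $k\geq4$ respectively,
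in \cite[Proposition 5.4]{AAO}, where they are regarded as stronger than necessary.
All these comparisons refer to the arXiv text of \cite{AAO}; we have not been able to
consult the journal version.

\section{Deformations arising from differential operators}\label{secDO}

In this section $\delta$ is arbitrary.

\subsection{The modules $\cD_{\lambda,\mu}$, modified in degree zero}

Let $\epsilon(m)\in\{0,1\}$ denote the parity of $m$.

\begin{lem}\label{onepar}
For all $\delta,\nu\in\bbK$, the map
$\sum_{k\geq\ell}\nu^{\epsilon(k-\ell)}\Lambda_\delta^{k,\ell}$ is an action of $\fg$
on the space $\cS$.
\end{lem}

\begin{proof}
Put $\lambda=\frac{1-\delta}2+\nu$ and $\mu=\frac{1+\delta}2+\nu$. The module
$\cD_{\lambda,\mu}$ is the space $\cD$ with the action
\begin{align*}
\cL_XD&=(X+\mu\dv X)\,D-D\,(X+\lambda\dv X)\\
&=[Q(X),D]+\nu\,[\dv X,D]+\tfrac\delta2\bigl((\dv X)D+D\dv X\bigr).
\end{align*}
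Let $\cD^0$ be the submodule of functions. By \eqref{parity}, the action on
$\cD_{\lambda,\mu}/\cD^0$, transported by $Q$, has the components
$\nu^{\epsilon(k-\ell)}\Lambda_\delta^{k,\ell}$ with $\ell\geq1$.

Put $e_+(D)=D(1)\in\cS_0$ and $\kappa_+(X)D=[D,\dv X](1)$. Then
\[
L_X\,e_+-e_+\,\cL_X=\lambda\,\kappa_+(X).
\]
So $\kappa_+$ is a cocycle with values in $\Hom(\cD_{\lambda,\mu},\cS_0)$ for
$\lambda\neq0$, and by polynomiality for all $\lambda$. Transposition is an
isomorphism $\cD_{\lambda,\mu}\to\cD_{1-\mu,1-\lambda}$, so
$\kappa_-(X)D=\kappa_+(X)D^*$ is also a cocycle. The cocycle
$\frac12(\kappa_++\kappa_-)$ vanishes on $\cD^0$ and has the components
$\Lambda_\delta^{k,0}$, $k\geq1$. The extension of $\cD_{\lambda,\mu}/\cD^0$ by
$\cS_0$ that it defines is the required action.
\end{proof}

Expanding the curvature in powers of $\nu$, we see that $\gamma_1^k$ and $\gamma_2^k$
are cocycles and that
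\begin{equation}\label{anti}
\gamma_1^{k-2}\smile\gamma_2^k+\gamma_2^{k-1}\smile\gamma_1^k
=-\partial\Lambda_\delta^{k,k-3},\qquad k\geq4.
\end{equation}

\subsection{Separate parameters in each degree}

The next statement refines \cite[Proposition 3.1]{AAO}.

\begin{pro}\label{curv}
(i) If $t$, with values in $\bbK$ or in $\fm$, satisfies \eqref{R1}--\eqref{R3}, then
$F(\rho_t)=0$.

(ii) If $t$ has values in $\fm$ and satisfies these relations modulo $\fm^j$, then,
modulo $\fm^{j+1}$,
\begin{equation}\label{obs}
F(\rho_t)\equiv\sum_{k\geq2}\sum_{i=1,2}t_i^k(\theta^{k-i}-\theta^k)\smile\gamma_i^k
+\sum_{k\geq4}\bigl(t_1^{k-2}t_2^k-t_1^kt_2^{k-1}\bigr)\,
\gamma_1^{k-2}\smile\gamma_2^k.
\end{equation}
\end{pro}

\begin{proof}
The component of $F(\rho_t)$ from $\cS_k$ to $\cS_\ell$ is
\[
\sum_{h=\ell}^kT^{k,h}\,T^{h,\ell}\,
\Lambda^{h,\ell}[\theta^h]\smile\Lambda^{k,h}[\theta^k]
\;-\;T^{k,\ell}\,\Lambda^{k,\ell}[\theta^k]\circ[\ ,\ ].
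\]
We omit the terms with $\ell=0$ and $h$ odd, which are zero.

(i) Relations \eqref{R1} and \eqref{R2} give $T^{k,h}(\theta^h-\theta^k)=0$. We may
therefore replace every $\theta^h$ by $\theta^k$. Let
$e=\epsilon(k-h)+\epsilon(h-\ell)$. If $h-\ell$ is odd, then $h\geq2$, and we can move
the factor $t_1^h$ to the left by repeated use of \eqref{R3} in the form
$t_2^{h+2}t_1^h=t_1^{h+2}t_2^{h+1}$. This gives
\[
T^{k,h}T^{h,\ell}=T^{k,\ell}\quad(e\leq1),\qquad
T^{k,h}T^{h,\ell}=t_1^k\,T^{k-1,\ell}\quad(e=2).
\]
Group the terms by $e$, counting the last one with $e=\epsilon(k-\ell)$. Each group is
a multiple of the coefficient of $\nu^e$ in the curvature of the action of
Lemma~\ref{onepar}, taken at the weight given by $\theta^k$ and conjugated by
$e^\phi$. This coefficient vanishes identically in $\theta^k$.

(ii) Repeat the argument. Each use of a relation now leaves an error that is a
multiple of that relation. The error lies in $\fm^{j+1}$ whenever it contains a
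further parameter as a factor. The remaining errors arise when $\theta^h$ is replaced
in a term with $h=\ell\in\{k-1,k-2\}$, and when \eqref{R3} is applied to the term with
$h=k-2$, $\ell=k-3$. Their sum is \eqref{obs}.
\end{proof}

\section{Reduction to differentiable cochains}\label{secLoc}

Embed $M$ in a Euclidean space by functions $y^1,\dots,y^N$, and let $Y_i$ be the
gradient of $y^i$ for the induced metric. With summation over repeated indices,
\begin{equation}\label{frame}
X(y^i)\,Y_i=X\quad(X\in\fg),\qquad Y_i(y^i)=n.
\end{equation}
For a $1$-form $\eta$ put $\iota_\eta=\eta_i\,\partial/\partial\xi_i$. We shall use the
formula
\begin{equation}\label{sigma}
L_{fX}=fL_X+\sigma(df\otimes X),\qquad
\sigma(\eta\otimes X)P=\delta\,\eta(X)P-X\cdot\iota_\eta P.
\end{equation}

\subsection{Two finiteness lemmas}

\begin{lem}\label{gen}
For each $k$ there are finitely many $P_\alpha\in\cS_k$ and $C^\infty(M)$-linear maps
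$X_\alpha:\cS_k\to\fg$ such that $P=\sum_\alpha L_{X_\alpha(P)}P_\alpha$ for all
$P\in\cS_k$. Consequently, a linear map $b:\cS_k\to\cS_\ell$ is local whenever
$\partial b$ is.
\end{lem}

\begin{proof}
By \eqref{sigma},
\[
L_{fY}(gP)-L_{fgY}P=f\,\bigl((1-\delta)Y(g)P+Y\cdot\iota_{dg}P\bigr).
\]
Let $g$ run over the $y^i$, let $Y$ run over the $Y_i$, and let $P$ run over the
monomials of degree $k$ in the $Y_i$. The sections in parentheses span every fibre.
For $k=0$ this holds because $\delta\neq1$. For $k\geq1$ it holds because $S^k\bbK^n$
is a non-trivial simple $\mathfrak{sl}_n$-module. A surjective map of vector bundles
has a right inverse, and the first claim follows. The second follows from
$bP=\sum_\alpha\bigl(L_{X_\alpha(P)}bP_\alpha-\partial b(X_\alpha(P))P_\alpha\bigr)$.
\end{proof}

\begin{lem}\label{finite}
Fix $k$, and let $b_\ell\in\Hom(\cS_k,\cS_\ell)$, $\ell\geq0$. Suppose that, for all
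$X$ and $P$, $\partial b_\ell(X)P=0$ for almost all $\ell$. Then, for each $P$,
$b_\ell P=0$ for almost all $\ell$.
\end{lem}

\begin{proof}
We imitate the Casimir operator of the projective algebra and put
\[
\Theta=L_{Y_i}L_{y^iy^jY_j}-L_{y^iY_i}L_{y^jY_j}-L_{y^jY_i}L_{y^iY_j}
+L_{y^iy^jY_i}L_{Y_j}.
\]
By \eqref{frame} and \eqref{sigma},
\[
\Theta=(n+1)\,\sigma(\Id)-\sigma(\Id)^2-\sigma(dy^j\otimes Y_i)\,\sigma(dy^i\otimes Y_j).
\]
On $\cS_\ell$ this is the scalar
$\chi(\ell)=-2\ell^2+2\ell\bigl((n+1)\delta-n\bigr)+n(n+1)\delta(1-\delta)$.
The $b_\ell$ define a $\fg$-map from $\cS_k$ to
$\prod_\ell\cS_\ell/\bigoplus_\ell\cS_\ell$, which must commute with $\Theta$. Hence
$(\chi(\ell)-\chi(k))\,b_\ell P=0$ for almost all $\ell$.
\end{proof}

\subsection{Cocycles with values in the constants}

For $\delta=0$ the constants form a submodule of $\cS_0$. They could give rise to
non-local cocycles, as the Gelfand--Fuchs cocycle does on the circle. The next lemma
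excludes this. It is in the spirit of Skryabin's work \cite{Sk} on the first
cohomology of Lie algebras of derivations; we give a direct proof.

\begin{lem}\label{dual}
If $\delta=0$, then $H^1(\fg;\Hom(\cS_k,\bbK))=0$ for all $k$.
\end{lem}

\begin{proof}
Put $\cO=C^\infty(M)$ and $V=\Hom(\cS_k,\bbK)$. The space $V$ is an $\cO$-module by
$(fv)(P)=v(fP)$. The algebraic tensor product $\cG=\cO\otimes\fg$ is a Lie algebra with
\[
[f\otimes X,g\otimes Y]=fg\otimes[X,Y]+fX(g)\otimes Y-gY(f)\otimes X,
\]
and it acts on $V$ by $(f\otimes X)v=f(Xv)$. A cocycle $c:\fg\to V$ extends to a cocycle
of $\cG$ by $c(f\otimes X)=fc(X)$.

Let $I\subset\cO\otimes\cO$ be the ideal generated by the elements
$\bar f=1\otimes f-f\otimes1$, and put $\cG_r=I^r\cG$. Then $\cG_1$ is the kernel of the
homomorphism $\cG\to\fg$, $f\otimes X\mapsto fX$. We write $X$ for $1\otimes X$ and let
vector fields differentiate the second factor of $\cO\otimes\cO$. For $F,G\in I$,
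\[
[FX,GY]=F\,X(G)\,Y-G\,Y(F)\,X+FG\,[X,Y].
\]
The element $\bar fX$ acts on $V$ by $v\mapsto v\circ(X(f)+X\cdot\iota_{df})$. Hence
$\cG_2$ acts trivially, and $\bE=\bar y^iY_i$ acts by the scalar $w=n+k\geq2$.
Subtracting a coboundary, we may assume $c(\bE)=0$. Then
\begin{equation}\label{euler}
c([\cG_2,\cG_2])=0,\qquad c([\bE,\zeta])=w\,c(\zeta)\quad(\zeta\in\cG).
\end{equation}
By \eqref{frame}, the derivation $\bE(F)=\bar y^iY_i(F)$ induces an idempotent on
$I/I^2$. So it is diagonalizable on $I^r/I^{r+1}$, with eigenvalues among $0,\dots,r$.
We show that $c$ vanishes on $\cG_4,\cG_3,\dots,\cG_0=\cG$ in turn.

For $F,G\in I^2$ and $Z\in\fg$,
\[
[FY_i,G\,(y^iZ)]-[F\,(y^iY_i),GZ]=(n+1)\,FG\,Z.
\]
Thus $c(\cG_4)=0$. For $F\in I^2$ and $H\in I$,
\begin{equation}\label{G3}
[FY_i,H\bar y^iZ]\equiv F\,\bigl(\bE(H)+nH\bigr)Z-H\,Z(F)\,\bE\pmod{\cG_4}.
\end{equation}
Take $H=\bar y^j$ and $Z=Y_j$, and sum over $j$. The right side becomes
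$\bigl((n+1)F-\bE(F)\bigr)\bE$. Since $n+1>2$, it follows that $c(I^2\bE)=0$. Since
$\bE+n$ is invertible on $I/I^2$, formula \eqref{G3} now gives $c(\cG_3)=0$.

For $F\in I^r$, $r\geq1$, we have $[\bE,FZ]\equiv(\bE(F)-F)Z$ modulo $\cG_{r+1}$. As
$w+1>2$, formula \eqref{euler} gives $c(\cG_2)=0$ and then $c(\cG_1)=0$. Finally
$[\bE,\cG]\subset\cG_1$, so $c=0$.
\end{proof}

\subsection{Locality is automatic}

\begin{pro}\label{local}
Let $\psi:\fg\to\Hom(\cS_k,\cS_\ell)$ be a linear map such that
$\Omega=\partial\psi$ is local. Then $\psi+\partial b$ is local for some
$b\in\Hom(\cS_k,\cS_\ell)$.
\end{pro}

\begin{proof}
Add to $\psi$ the coboundary of $b:P\mapsto\sum_\alpha\psi(X_\alpha(P))P_\alpha$. By
Lemma~\ref{gen}, the new $\psi$ satisfies
\begin{equation}\label{norm}
\sum_\alpha\psi(X_\alpha(P))P_\alpha=\sum_\alpha L_{X_\alpha(P)}\,bP_\alpha,
\end{equation}
and the right side is local in $P$. We use repeatedly the identity
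\begin{equation}\label{coc}
\psi([X,Y])P=L_X\psi(Y)P-\psi(Y)L_XP-L_Y\psi(X)P+\psi(X)L_YP-\Omega(X,Y)P.
\end{equation}
Suppose first that $(\ell,\delta)\neq(0,0)$, and fix $x\in M$.

\smallskip
\emph{Step 1. If $X$ vanishes near $x$, and $X$ and $P$ have disjoint supports, then
$\psi(X)P$ vanishes near $x$.}
Lemma~\ref{gen} for the adjoint module gives $X=\sum[X_\alpha(X),Z_\alpha]$ with
$Z_\alpha\in\fg$. Multiply the $Z_\alpha$ by a function that equals $1$ near the support
of $X$ and $0$ near $x$ and near the support of $P$. Then apply \eqref{coc} to each
bracket.

\smallskip
\emph{Step 2. If finitely many fields $X_i$ vanish near $x$ and $\sum L_{X_i}P_i=0$,
then $S=\sum\psi(X_i)P_i$ vanishes near $x$.}
Let $U$ be a neighbourhood of $x$ on which all the $X_i$ vanish, and let $Y$ have compact
support in $U$. Apply \eqref{coc} to $X_i,Y,P_i$ and sum over $i$. By Step 1 we get
$L_YS=0$ on $U$. So the values of $S$ on $U$ are $\mathfrak{gl}_n$-invariant, and hence
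zero.

\smallskip
\emph{Step 3. If $X$ vanishes near $x$, so does $\psi(X)P$.}
Apply Step 2 to the relation $L_XP-\sum L_{X_\alpha(L_XP)}P_\alpha=0$, and use
\eqref{norm}.

\smallskip
\emph{Step 4. If $P$ vanishes near $x$, so does $\psi(X)P$.}
The symbol $P$ is a sum of terms $L_YP_\alpha$ with $Y=X_\alpha(P)$ vanishing near $x$.
Apply \eqref{coc} to $X,Y,P_\alpha$, and use Step 3.

\smallskip
Thus $\psi$ is local. Now let $(\ell,\delta)=(0,0)$. The cotangent spaces have no
non-zero $\mathfrak{gl}_n$-invariants, so the same four steps show that the closed
$1$-form $\vartheta(X,P)=d(\psi(X)P)$ is local in $X$ and $P$.

We claim that $\vartheta=d\circ\psi'$ with $\psi'$ local; this is the usual algebraic
Poincar\'e lemma. In a small chart, let $\vartheta_i(p,q)$ be the symbol of $\vartheta$
of highest total order, where $p$ and $q$ stand for the derivatives of $X$ and $P$.
Closedness gives $(p_i+q_i)\vartheta_j=(p_j+q_j)\vartheta_i$. Since $n\geq2$, we get
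$\vartheta_i=(p_i+q_i)\pi$ for a polynomial symbol $\pi$. Subtracting $d\circ\pi$ lowers
the order, and induction gives $\psi'$ in the chart. A local operator with locally
constant values is zero, so these operators glue.

The cochain $\psi-\psi'$ takes values in $\Hom(\cS_k,\bbK)$. Its coboundary is local and
has constant values, so it vanishes. By Lemma~\ref{dual}, $\psi-\psi'$ is a coboundary.
\end{proof}

\section{Cohomology in a chart}\label{secFlat}

Every point of $M$ has arbitrarily small coordinate balls in which the chosen density is
the standard one. We work on such a ball $U$, with cochains of finite order that map
$\cS_k$ to $\cS_\ell$. Put $m=k-\ell$ and
$\Div=\frac{\partial}{\partial x^i}\frac{\partial}{\partial\xi_i}$, and let $\Div^m=0$
for $m<0$.

\subsection{Invariant cochains}

Call a $1$-cochain \emph{reduced} if it is invariant under the affine vector fields and
vanishes on them. As in \cite{LO}, we use the first fundamental theorem of invariant
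theory \cite{W}: the $\mathfrak{gl}_n$-invariant polynomials in vectors and covectors are
generated by their pairings. It shows that the affine-invariant operators
$\cS_k\to\cS_\ell$ are the multiples of $\Div^m$.

To describe the reduced cochains, write $p_a=\langle p,a\rangle$, and take
\[
X=\xi_a\,e^{\langle p,x\rangle},\quad Y=\xi_b\,e^{\langle p',x\rangle},\quad
P=e^{\langle q,x\rangle+\xi_u},\qquad s=p_u,\quad s'=p'_u,\quad r=q_u.
\]
Here $a,b,u$ are vectors, $p,p',q$ are covectors, and $P$ is a generating function for
its homogeneous parts. By the same theorem, a reduced cochain is the restriction to
$\cS_k$ of an operator
\begin{equation}\label{triple}
\varphi(X)P=\Phi\,e^{\langle p,x\rangle}P,\qquad
\Phi=A(s,r)\,\xi_a+B(s,r)\,p_a+C(s,r)\,q_a.
\end{equation}
The polynomials $A,B,C$ are homogeneous of degrees $m+1,m,m$ and divisible by
$s^2,s,s^2$, respectively. We write $\varphi=(A,B,C)$, and disregard $A$ when $\ell=0$.
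There are no non-zero reduced cochains for $m\leq0$.

The action $L$ has the form \eqref{triple} with the triple $(-s,\delta,1)$. Compositions
are computed by differentiating \eqref{triple} with respect to $u$, which gives
\[
\varphi(X)(\xi_bP)=(\xi_b\Phi+p_b\Phi_s+q_b\Phi_r)\,e^{\langle p,x\rangle}P.
\]
The subscripts $s$ and $r$ denote partial derivatives. With $G=(s+r)^m-r^m$ we find
\begin{equation}\label{cob}
\partial\,\Div^m=(sG,\ sG_s-\delta G,\ sG_s-G).
\end{equation}
This is non-zero for $m\geq1$, since $\delta\neq1$.

On $U$ we may replace $Q$ by the Weyl quantization. The two differ by terms that lower
the degree by a positive even number, so $\gamma_1^k$ and $\gamma_2^k$ change at most by
coboundaries. The Moyal formula then gives the reduced representatives
\begin{equation}\label{gam}
\gamma_1^k=(0,-s,0),\qquad
\gamma_2^k=\tfrac1{24}(-s^3,3\delta s^2,3s^2)\quad(k\geq3),\qquad
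\gamma_2^2=\bigl(0,\tfrac12s(s+r),0\bigr),
\end{equation}
which we use in this section.

For a polynomial $F(s,r)$ put $\tilde F=F(s',r)$, $\hat F=F(s',r+s)$, and
\begin{align*}
\Gamma F&=F(s+s',r)-F(s,r)-s'F_s(s,r+s'),\\
\Delta_\tau F&=\tau\bigl(F(s,r+s')-F(s,r)\bigr)-s'F_r(s,r+s').
\end{align*}
We have $[X,Y]=(p'_a\xi_b-p_b\xi_a)e^{\langle p+p',x\rangle}$. The composition rule gives
$\partial\varphi(X,Y)P=(W-\widetilde W)\,e^{\langle p+p',x\rangle}P$, where the tilde
exchanges $(a,p,s)$ with $(b,p',s')$, and
\begin{equation}\label{W}
\begin{aligned}
W={}&s'\bigl(A(s,r)-A(s,r+s')\bigr)\,\xi_a\xi_b
+(\Gamma A-\tilde A+s\hat C)\,\xi_ap_b\\
&+\bigl(\Delta_\delta A+s(\hat B-\tilde B)\bigr)\,\xi_ap'_b
+\bigl(\Delta_1A+s(\hat C-\tilde C)\bigr)\,\xi_aq_b\\
&+(\Gamma B-\delta\hat C+s\widehat{C_r})\,p_ap_b+(\Delta_\delta B)\,p_ap'_b
+\bigl(\Delta_1B-\delta(\hat C-\tilde C)+s\widehat{C_r}\bigr)\,p_aq_b\\
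&+(\Gamma C-\hat C+s\widehat{C_r})\,q_ap_b+(\Delta_1C)\,q_aq_b
-s'C_s(s,r+s')\,p'_ap_b.
\end{aligned}
\end{equation}
We say that $W$ \emph{represents} the $2$-cochain. On restriction to $\cS_k$, a term with
$i$ explicit factors $\xi_a,\xi_b$ carries $\xi_u^{\ell-i}/(\ell-i)!$ in place of
$e^{\xi_u}$, and it disappears if $i>\ell$.

For $n=2$ the pairings of the three vectors $a,b,u$ with the covectors are algebraically
dependent. We therefore compare coefficients only after putting $a=b$ or $a=u$. The
pairings of two vectors with any number of covectors are independent for all $n\geq2$.

\subsection{Normal forms}

\begin{lem}\label{reduce}
Let $\psi$ be a $1$-cochain and $\gamma$ a reduced cochain such that
$\partial\psi(Z,\cdot)=(\dv Z)\,\gamma$ for all affine $Z$. Then $\gamma$ is a multiple
of $\partial\,\Div^m$. If $\gamma=0$, then $\psi$ is the sum of a coboundary, a reduced
cochain and, when $m=0$, a multiple of $\dv$.
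\end{lem}

\begin{proof}
We use the identity $\partial\psi(Z,\cdot)=Z\cdot\psi-\partial(\psi(Z))$. The values of
$\psi$ on the constant fields form a closed $1$-form on $U$ with values in the constant
coefficient operators. By the Poincar\'e lemma, we can remove them by a coboundary. The
identity then shows that $\psi$ has constant coefficients.

The restriction of $\psi$ to $\mathfrak{gl}_n$ is now a cocycle with values in a
finite-dimensional semisimple module. By Whitehead's lemma, it is cohomologous to the
trace times an invariant. So we may assume that $\psi(Z)=\kappa(\dv Z)\Div^m$ for affine
$Z$, with $\kappa\in\bbK$. Then
\[
Z\cdot\psi=(\dv Z)\,(\gamma+\kappa\,\partial\,\Div^m).
\]
The Euler field acts semisimply on cochains with constant coefficients and annihilates
the right side. Taking it for $Z$, we get $\gamma+\kappa\,\partial\,\Div^m=0$. Hence
$\psi$ is affine-invariant. If $\gamma=0$ and $m>0$, then $\kappa=0$.
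\end{proof}

\begin{lem}\label{solve}
Let $m\geq2$. Let $\varphi$ be reduced, and suppose that $\partial\varphi$ is represented
by $w(s,s',r)\,\xi_ap'_b$ for a polynomial $w$. Modulo multiples of $\partial\,\Div^m$,
we have $\varphi=0$ if $m\geq3$, and
\[
\varphi=\bigl(\alpha\,s^2(2s+3r),\ \beta\,s(s+r),\ 0\bigr),\qquad\alpha,\beta\in\bbK,
\]
if $m=2$. In the latter case, if $\ell\geq1$, then
$w=\bigl(\beta+3(\delta-1)\alpha\bigr)s^2s'$.
\end{lem}

\begin{proof}
The coefficient of $s^2r^{m-2}$ in $sG_s-G$ is $\binom m2$. By \eqref{cob} we may thus
assume that $s^3$ divides $C$. Then $\tilde C$, $\hat C$ and $\widehat{C_r}$ are divisible
by $s'^3$. Write
\[
B=\sum_{j\geq1}b_j\frac{s^j\,r^{m-j}}{j!\,(m-j)!},\qquad
C=\sum_{j\geq3}c_j\frac{s^j\,r^{m-j}}{j!\,(m-j)!}.
\]
Put $a=b$. The coefficients of $p_a^2$ and $p_aq_a$ in $W-\widetilde W$ must vanish. Their
terms in $s'^2$, and the first coefficient at $s=0$, give
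\[
B_{ss}=2B_{sr},\qquad B_{rr}=C_{ss}-2C_{sr},\qquad
B(s',r)-s'B_s(0,r+s')=\delta\,C(s',r).
\]
Equivalently,
\[
b_j=2^{j-1}b_1,\qquad b_j=c_{j+2}-2c_{j+1}\quad(j\leq m-2),\qquad
b_j-jb_1=\delta c_j.
\]
For $m=2$ we obtain $B=\beta s(s+r)$ and $C=0$. For $m\geq3$ we obtain $b_1=c_3$ and
$b_1=b_3-3b_1=\delta c_3$. Since $\delta\neq1$, this forces $b_1=0$, and so $B=C=0$. The
case $\ell=0$ is settled.

Let $\ell\geq1$. With these $B$ and $C$, the last two lines of \eqref{W} contribute
nothing to $W-\widetilde W$. Put $a=u$. The coefficients of $p_b$ and $p'_b$ give
\[
\Gamma A=\tilde A,\qquad \Delta_\delta A+s(\hat B-\tilde B)=w.
\]
Write $A=\sum_{j\geq2}a_j\frac{s^jr^{m+1-j}}{j!(m+1-j)!}$. The terms of the first equation
that are linear in $s$ give $a_{j+1}=ja_2$ for $1\leq j\leq m$. For $m=2$ this is the
stated form of $A$, and the second equation gives $w$. For $m\geq3$ we have $a_3=2a_2$ and
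$a_4=3a_2$, whereas the term in $s^2s'^2$ gives $a_4=2a_3$. Hence $A=0$.
\end{proof}

\subsection{The local classes}

\begin{pro}\label{flat}
On $U$ the following statements hold.
\begin{itemize}
\item[(i)] The invariant operators $\cS_k\to\cS_\ell$ are the scalars if $k=\ell$, and
zero otherwise.
\item[(ii)] The first cohomology has basis $\dv$ if $m=0$, and basis $\gamma_m^k$ if
$m\in\{1,2\}$ and $k\geq2$. It vanishes in all other cases.
\item[(iii)] The $2$-cocycles $\dv\smile\gamma_i^k$ $(i=1,2$, $k\geq2)$ and
$\gamma_1^{k-2}\smile\gamma_2^k$ $(k\geq4)$ are non-trivial.
\end{itemize}
\end{pro}

\begin{proof}
(i) An invariant operator is a multiple of $\Div^m$, and $\partial\,\Div^m\neq0$ for
$m\geq1$.

(ii) If $\dv=\partial b$, then $b$ has constant coefficients and the Euler field sends it
to $n\,\Id$. This contradicts semisimplicity. By Lemma~\ref{reduce} it remains to consider
reduced cocycles. A primitive of such a cocycle is affine-invariant, so the trivial ones
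are the multiples of $\partial\,\Div^m$.

For $m=1$ the reduced cochains are the triples $(\alpha s^2,\beta s,0)$. A basis consists
of $\partial\,\Div=(s^2,(1-\delta)s,0)$ and $\gamma_1^k$ if $\ell\geq1$, and of
$\partial\,\Div$ alone if $\ell=0$. Lemma~\ref{solve} with $w=0$ shows that the cohomology
vanishes for $m\geq3$ and has dimension at most one for $m=2$. By \eqref{cob} and
\eqref{gam}, $\gamma_2^k$ is not a multiple of $\partial\,\Div^2$.

(iii) For affine $Z$ we have $(\dv\smile\gamma_i^k)(Z,\cdot)=(\dv Z)\gamma_i^k$. So the
first claim follows from Lemma~\ref{reduce} and (ii).

For the second claim, by \eqref{anti}, it suffices to treat
$\Omega=-24\,\gamma_2^{k-1}\smile\gamma_1^k$. By \eqref{gam}, it is represented by
\[
-s^3s'\,\xi_ap'_b+3\delta\,s^2s'\,p_ap'_b-3ss'^2\,(p_ap_b+p_aq_b).
\]
Let $\varphi_0=(0,B,0)$ with $B=3s(s+r)^2$. Then
\[
\Gamma B=\Delta_1B=-3ss'^2,\qquad s(\hat B-\tilde B)=3s^2s'(s+2s'+2r),
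\]
and $\Delta_\delta B-3\delta s^2s'$ is symmetric in $s$ and $s'$. Hence
$\Omega-\partial\varphi_0$ is represented by
\[
-2s^2s'\,(2s+3s'+3r)\,\xi_ap'_b.
\]
This cochain is non-zero because $\ell=k-3\geq1$, as one sees by putting $a=u$. If it were
a coboundary, it would have a reduced primitive by Lemma~\ref{reduce}. By
Lemma~\ref{solve}, that primitive would be a multiple of the cocycle $\partial\,\Div^3$, a
contradiction.
\end{proof}

\section{Proofs of the main results}

\subsection{The first cohomology}

We prove Theorem~\ref{H1}. The components of an invariant endomorphism are local by
Lemma~\ref{gen}. The first assertion therefore follows from Proposition~\ref{flat}(i) and
the connectedness of $M$.

Let $c$ be a cocycle with values in $\Hom(\cS_k,\cS_\ell)$. By Proposition~\ref{local} we
may assume that it is local. We now glue as in \cite{LO}. Let $\gamma$ be the global
cocycle corresponding to the basis element in Proposition~\ref{flat}(ii); if there is
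none, omit the terms containing $\gamma$. On small balls, $c=a_U\gamma+\partial b_U$. The
constants $a_U$ are unique, so they agree. If $k\neq\ell$, the $b_U$ are also unique, and
they glue. If $k=\ell$, the differences $b_U-b_V$ are locally constant scalars. Choose
functions $\phi_U$ with $\phi_U-\phi_V=b_U-b_V$. Then $\omega=d\phi_U$ and $b=b_U-\phi_U$
are global, and $c=a\dv+\,\omega+\partial b$.

It follows that each component of a cocycle with values in $\End(\cS)$ differs from the
corresponding component of some $\varphi_1(t)$ by a coboundary $\partial b^{k,\ell}$. By
Lemma~\ref{finite}, the $b^{k,\ell}$ are the components of an endomorphism of $\cS$. This
proves surjectivity.

Suppose that $\varphi_1(t)=\partial b$. Then $b$ is local by Lemma~\ref{gen}. By
Proposition~\ref{flat}(ii), all $t_i^k$ vanish and each $\theta^k$ is a closed form. By
Proposition~\ref{flat}(i), the component $b^{k,k}$ is multiplication by a primitive of this
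form. So $\theta^k=0$. \qed

\subsection{The obstructions}

\begin{pro}\label{H2}
The following hold in $H^2(\fg;\Hom(\cS_k,\cS_\ell))$. For $k\geq4$, the class of
$\gamma_1^{k-2}\smile\gamma_2^k$ is non-zero. For $k\geq2$, $i\in\{1,2\}$ and
$0\neq\theta\in\cH$, the class of $\theta\smile\gamma_i^k$ is non-zero.
\end{pro}

\begin{proof}
By Proposition~\ref{local}, if one of these cocycles has a primitive $\psi$, it has a local
one. The first claim thus follows from Proposition~\ref{flat}(iii).

Let $\gamma=\gamma_i^k$ and $(t_0\dv+\,\omega)\smile\gamma=\partial\psi$. On a small ball
$U$ write $\omega=d\phi_U$. Then $\omega\smile\gamma=\partial(\phi_U\gamma)$, so $t_0=0$ by
Proposition~\ref{flat}(iii). Now $\psi-\phi_U\gamma$ is a cocycle on $U$, and hence
\[
\psi=(\phi_U+a_U)\,\gamma+\partial b_U
\]
with $a_U$ constant. As $\gamma$ is non-trivial on every ball, the functions $\phi_U+a_U$
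agree on overlaps. So $\omega$ is exact and $\theta=0$.
\end{proof}

\subsection{The family is miniversal}

We prove Theorem~\ref{main}. The summands of \eqref{obs} lie in different components
$\Hom(\cS_k,\cS_\ell)$. Propositions~\ref{curv}(ii) and~\ref{H2} therefore give the
following statement.

\begin{itemize}
\item[$(*)$] If $t$ satisfies \eqref{R1}--\eqref{R3} modulo $\fm^j$, and $F(\rho_t)$ is
congruent modulo $\fm^{j+1}$ to the coboundary of a cochain with coefficients in $\fm^j$,
then $t$ satisfies the relations modulo $\fm^{j+1}$.
\end{itemize}

(i) The relations are sufficient by Proposition~\ref{curv}(i). They are necessary by $(*)$
and induction on $j$.

(ii) Let $\rho$ be a deformation. Suppose that $\rho=\rho_t+\psi$, where $\psi$ vanishes
modulo $\fm^j$ and $t$ satisfies the relations modulo $\fm^j$. This holds for $j=1$ with
$t=0$. By \eqref{step}, $F(\rho_t)\equiv-\partial\psi$ modulo $\fm^{j+1}$. By $(*)$, the
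relations hold modulo $\fm^{j+1}$, and so $\psi$ is a cocycle modulo $\fm^{j+1}$.
Theorem~\ref{H1} gives $\psi\equiv\varphi_1(t')+\partial b$, where $t'$ and $b$ have
coefficients in $\fm^j$. Then
\[
(1+b)\,\rho\,(1+b)^{-1}\equiv\rho_{t+t'}\pmod{\fm^{j+1}}.
\]
The relations are quadratic, so $t+t'$ still satisfies them modulo $\fm^{j+1}$. The process
converges $\fm$-adically. If $\rho$ is differentiable, then so is each $b$, by
Lemma~\ref{gen}.

(iii) Conjugation by a diagonal map $g=(g_k)$ transforms the parameters by \eqref{torus}.
Conversely, let $G\rho_tG^{-1}=\rho_{t'}$. Suppose that $G=1+b$ with $b\equiv0$ and
$t'\equiv t$ modulo $\fm^j$; this holds for $j=1$. Then $\varphi_1(t'-t)\equiv-\partial b$
modulo $\fm^{j+1}$. By Theorem~\ref{H1}, modulo $\fm^{j+1}$ we have $t'\equiv t$ and
$G\equiv g$ for a diagonal $g$. Replace $G$ by $g^{-1}G$. This changes $t'$ only by terms
in $\fm^{j+1}$, so the hypothesis now holds for $j+1$. In the limit we find that $G$ is
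diagonal and that \eqref{torus} holds. \qed

\begin{proof}[Proof of Corollary~\ref{integ}]
If (c) holds, then $\rho_{zt}$ is a family as in (b). Clearly (b) implies (a). A
deformation as in (a) is equivalent to some $\rho_{t'}$, and $t'\equiv zt$ modulo $z^2$ by
Theorem~\ref{H1}. The coefficient of $z^2$ in the relations for $t'$ gives (c).
\end{proof}

\subsection{Filtered modules}

We prove Theorem~\ref{filtered}. Existence is Proposition~\ref{curv}(i). Say that a map has
\emph{shift} $m$ if it lowers the degree by $m$. When all $\theta^k$ vanish, the part of
$\rho_t$ of shift $m=1,2$ is $\sum_kt_m^k\gamma_m^k$. By the proof of
Proposition~\ref{curv}, $F(\rho_t)$ vanishes in shifts at most $2$, and its part of shift
$3$ is the last sum in \eqref{obs}.

A linear splitting of the filtration identifies the action on $E$ with a map $\rho$ equal
to $L$ plus terms of positive shift. Suppose that $\rho$ and $\rho_t$ agree in shifts less
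than $m$. Their difference $\psi$ in shift $m$ satisfies $\partial\psi=-F(\rho_t)_m$, where
the subscript denotes the part of shift $m$.

For $m=1,2$ the cochain $\psi$ is a cocycle. By Theorem~\ref{H1}, we remove it by choosing
the $t_m^k$ and conjugating by $1+b$, with $b$ of shift $m$. For $m=3$,
Proposition~\ref{H2} forces \eqref{R3}, so that $F(\rho_t)=0$. For every $m\geq3$ the
cochain $\psi$ is then a coboundary, and a conjugation removes it. Only finitely many of
these conjugations act on each $\cS_k$. Thus $E\cong(\cS,\rho_t)$.

By Theorem~\ref{H1}, a filtered isomorphism from $\rho_t$ to $\rho_{t'}$ acts on the graded
pieces by non-zero scalars. After a rescaling \eqref{torus}, it has the form
$1+b_1+b_2+\cdots$, with $b_m$ of shift $m$. Suppose that $b_i=0$ for $i<m$ and that
$\rho_t$ and $\rho_{t'}$ agree in shifts less than $m$. Then $\partial b_m$ equals
$\sum_k(t_m^k-t_m'^{\,k})\gamma_m^k$ if $m\leq2$, and zero if $m\geq3$. By
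Theorem~\ref{H1}, $b_m=0$ and the actions agree in shift $m$. Hence $t'=t$. \qed

\end{document}
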